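\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\R{{\mathbb R}}
\def\cM{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\def\g{\gamma}
\def\G{\Gamma}
\def\k{\kappa}
\def\L{\Lambda}
\def\p{\partial}
\def\r{\rho}
\def\s{\sigma}
\def\t{\tau}
\def\w{\omega}
\def\W{\Omega}
\def\sm{\setminus}
\DeclareMathOperator{\osc}{osc}

\title[Boundary regularity with singular stable kernels]{Optimal boundary regularity for fully non linear parabolic equations with singular stable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the boundary regularity for parabolic Isaacs equations built from arbitrary non degenerate symmetric stable operators of order $\s=2s\in(0,2)$. The kernels may be singular measures, they only need to have small oscillation in $(x,t)$ for the weak topology, and for $\s>1$ the domain may move. In a $C^{1,\k}$ domain we prove that $u/d^s$ is H\"older continuous up to the boundary with exponent $\min\{\k,\s\k/(1+\k)\}$, where the endpoint is excluded if $\s=1+\k$. This range is optimal in every case, already for linear elliptic equations. The estimates are uniform as $\s\to2$. The proof uses neither a Harnack inequality nor a Krylov--Safonov estimate.
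\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior near the lateral boundary of solutions of
\begin{align}\label{eqintro}
u_t-Iu=f \text{ in } \W\cap Q_1,\qquad u=0\text{ in } Q_1\sm\W.
\end{align}
Here $Q_1=B_1\times(-1,0]$, $\W$ is a domain in space and time, and
\begin{align*}
Iu(x,t)=\inf_a\sup_b\,(2-\s)\iint_0^\infty\frac{u(x+\t\theta,t)+u(x-\t\theta,t)-2u(x,t)}{\t^{1+\s}}\,d\t\,\mu_{ab}(x,t;d\theta).
\end{align*}
The order is $\s=2s\in(0,2)$. Ellipticity only means that the measures $\mu_{ab}$ are bounded and do not concentrate on a hyperplane. This is the natural class for games and control problems driven by symmetric stable noise. For instance, if $dX=A_{ab}(X,t)\,dZ$ and $Z$ has independent coordinates, then the kernel lives on $n$ lines, which change with the point and with the controls.

For kernels comparable to that of the fractional laplacian, the interior theory is due to L. Caffarelli and L. Silvestre \cite{CS1,CS2}, and to H. Chang Lara and G. D\'avila \cite{CD1,CD2} in the parabolic case; see also \cite{KL,Se}. In \cite{CD2}, as a step towards Cordes--Nirenberg estimates, solutions in a cylinder are shown to be H\"older continuous up to the boundary with some small exponent.

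The non local counterpart of the boundary gradient estimate of N. V. Krylov \cite{Kr} is a H\"older estimate for $u/d^s$, where $d$ measures the distance to the boundary. X. Ros-Oton and J. Serra \cite{RS1} proved it for fully non linear elliptic equations whose spectral measures have densities bounded above and below. They obtained higher order estimates when the densities are H\"older continuous. Their starting point is the Harnack theory for measurable coefficients. For singular kernels the Harnack inequality is false, even with constant coefficients \cite{BC}.

For singular kernels, and for parabolic equations, the estimates for $u/d^s$ that we know of concern linear operators. General translation invariant stable operators in $C^{1,1}$ domains were treated in \cite{RS2} and, in the parabolic case, by X. Fern\'andez-Real and X. Ros-Oton \cite{FR}. Higher order expansions and moving domains are studied in \cite{RV,Ku}. For elliptic equations in rougher domains, or with inhomogeneous kernels, see \cite{RS3,G,GR,KW}. In the interior, Z. Hao and X. Zhang \cite{HZ} recently obtained Krylov estimates for measurable kernels comparable to one fixed singular measure.

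Here we prove the boundary estimate for the whole class \eqref{eqintro}. Our main result (Theorem \ref{main}) is the following. Suppose that $\W$ is $C^{1,\k}$ for the parabolic scaling, $0<\k<1$, and that the $\mu_{ab}$ have small oscillation in $(x,t)$ for the Wasserstein distance. Then
\begin{align*}
\|u/d^s\|_{C^\a(\W\cap Q_{1/2})}\le C\left(\|u\|_\infty+\|f\|_\infty\right)\quad\text{for}\quad \a\le\min\Big\{\k,\frac{\s\k}{1+\k}\Big\},
\end{align*}
with strict inequality if $\s=1+\k$. The operator need not be convex or translation invariant, and its kernels at nearby points may be mutually singular. The constants stay bounded as $\s\to2$. Theorem \ref{sharp} shows that the estimate fails for every other $\a$.

To our knowledge the result is new in each of three special cases: elliptic Bellman equations with singular kernels, parabolic Bellman equations with smooth kernels, and linear equations with continuous coefficients and singular kernels. We have not found the sharp exponent $\s\k/(1+\k)$ in the literature, even for $(-\p_{11})^s+(-\p_{22})^s$. It comes from jumps tangent to the boundary. For linear elliptic equations with bounded densities, every exponent $\k<s$ is attained \cite{RS3}. We do not treat merely measurable coefficients, non symmetric kernels, or expansions of order higher than $\s$.

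The proof rests on the fact that every stable operator annihilates $(x_n)_+^s$. Subtracting a multiple of $d^s$ therefore almost preserves the Isaacs equation itself, and not only its ellipticity. After a blow up in the manner of \cite{Si,Se,RS1}, this lets us replace the Harnack inequality by the strong maximum principle for increments, as in the classical proof of the Choquet--Deny theorem. Compactness comes from a soft version of the method of H. Ishii and P.-L. Lions \cite{IL} (see \cite{BCI} for non local equations). We combine it with half relaxed limits \cite{BP} and with a coupling of the kernels, an idea used for comparison principles in \cite{GMS}.

Section \ref{prelim} fixes the setting. Section \ref{barriers} constructs barriers, and this is where the exponent appears. Section \ref{stab} contains a stability lemma, the strong maximum principle and an interior estimate. Section \ref{liou} proves a Liouville theorem in a half space. The main theorem, its optimality and some applications are in Section \ref{bdry}.

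\section{Preliminaries}\label{prelim}

We write $X=(x,t)$, $|X|=\max\{|x|,|t|^{1/\s}\}$, $r\circ X=(rx,r^\s t)$ and $Q_r(X)=B_r(x)\times(t-r^\s,t]$. H\"older norms refer to $|X-Y|$. The Euclidean norm of $X$ is $|X|_2$, and $\nabla$, $D^2$ act on $x$. Solutions are only considered for $t\le0$.

\subsection{The operators}

Let $\delta(u,X;y)=u(x+y,t)+u(x-y,t)-2u(x,t)$. For $\theta\in\R^n$ and a measure $\mu$ on $\R^n$ put
\begin{align*}
D_\theta u(X)=(2-\s)\int_0^\infty\delta(u,X;\t\theta)\frac{d\t}{\t^{1+\s}},\qquad L_\mu u=\int D_\theta u\,d\mu(\theta).
\end{align*}
The order $\s=2$ will occur as a limit, and then $D_\theta u=\theta\cdot D^2u\,\theta$.

Given $\L\ge1$, let $\cS$ be the set of probability measures $\mu$ on $\bar B_\L$ such that $\int(e\cdot\theta)^2d\mu\ge\L^{-2}$ for every unit vector $e$. Since $D_{c\theta}=|c|^\s D_\theta$, every non degenerate symmetric stable operator is an $L_\mu$ with $\mu\in\cS$, for some $\L$. The set $\cS$ is weakly compact and invariant under rotations. There is $c_0=c_0(\L)>0$ such that
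\begin{align}\label{nondeg}
\mu(\{|e\cdot\theta|\ge c_0\})\ge c_0\quad\text{for all }\mu\in\cS,\ |e|=1.
\end{align}
The extremal operators are $\cM^+=\sup_{\cS}L_\mu$ and $\cM^-=\inf_{\cS}L_\mu$.

Let $W(\mu,\nu)=\min_\pi\int|\theta-\theta'|\,d\pi$, where $\pi$ ranges over the couplings of $\mu$ and $\nu$. This distance metrizes weak convergence in $\cS$. By an \emph{operator} we mean
\begin{align*}
Iu(X)=\inf_a\sup_bL_{\mu_{ab}(X)}u(X),\qquad\mu_{ab}(X)\in\cS,
\end{align*}
with arbitrary index sets and $\s<2$. Its \emph{oscillation} is
\begin{align*}
\osc I=\sup_{a,b}\sup_{X,Y}W(\mu_{ab}(X),\mu_{ab}(Y)).
\end{align*}
Translations and the scaling $X\mapsto r\circ X$ preserve this class and the oscillation.

\subsection{Domains and exponents}

Fix $\k\in(0,1)$ and $A>0$. Let $\G:\R^{n-1}\times\R\to\R$ satisfy $\G(0,0)=0$, $|\nabla\G|\le A$ and
\begin{align}\label{domain}
\begin{split}
|\nabla\G(x',t)-\nabla\G(y',t)|&\le A|x'-y'|^\k,\\
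|\G(x',t)-\G(x',t')|&\le A|t-t'|^{(1+\k)/\s}.
\end{split}
\end{align}
We set $d(X)=x_n-\G(x',t)$ and $\W=\{d>0\}$. Then $1\le|\nabla d|\le1+A$ and
\begin{align}\label{taylor}
|d(X+Y)-d(X)-\nabla d(X)\cdot y|\le2A|Y|^{1+\k}.
\end{align}
If $Z\in\p\W$ and $r\le1$, the function $r^{-1}d(Z+r\circ X)$ defines a domain of the same class. It differs from $\nabla d(Z)\cdot x$ by at most $2Ar^\k|X|^{1+\k}$.

For $\s<1+\k$, condition \eqref{domain} says that the domain does not move. Some restriction is unavoidable: when $\s=1$ the order of vanishing at a moving boundary depends on its speed \cite{FRS}.

\begin{definition}
An exponent $\a>0$ is admissible if $\a\le\min\{\k,\s\k/(1+\k)\}$, with strict inequality when $\s=1+\k$.
\end{definition}

We fix an admissible $\a$. Notice that $\a<s$. We also fix $\b_0=(s+\a+\s)/2\in(s+\a,\s)$ and set
\begin{align*}
\|u\|_*=\sup_{\R^n\times[-1,0]}(1+|x|)^{-\b_0}|u|.
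\end{align*}

Constants are called \emph{universal} if they depend only on $n,\L,A,\k,\a,\s$, and if for $\s\ge\s_0>1+\k$ they can be chosen to depend on $\s_0$ instead of $\s$. Accordingly, in arguments by contradiction the orders $\s_k$ are either constant or converge to some $\s\in[\s_0,2]$. Objects with index $k$ refer to the order $\s_k$.

\subsection{Viscosity solutions}

For a function $\varphi$ which is smooth near $X$, and small $r>0$, let
\begin{align*}
L^r_\mu[\varphi,u](X)=(2-\s)\int\left(\int_0^r\delta(\varphi,X;\t\theta)\frac{d\t}{\t^{1+\s}}+\int_r^\infty\delta(u,X;\t\theta)\frac{d\t}{\t^{1+\s}}\right)d\mu(\theta).
\end{align*}
For $\s=2$ this means $L_\mu\varphi(X)$.

\begin{definition}\label{visc}
Let $u$ be continuous and grow in $x$ at most like a power smaller than $\s$. We say that $u_t-Iu\le f$ at $X=(x,t)$ if, whenever $\varphi$ is smooth and $u-\varphi$ attains at $X$ its maximum over $\bar B_{\L r}(x)\times(t-\e,t]$ for some $r,\e>0$,
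\begin{align*}
\varphi_t(X)-\inf_a\sup_bL^r_{\mu_{ab}(X)}[\varphi,u](X)\le f(X).
\end{align*}
Supersolutions are defined symmetrically. We write $|u_t-Iu|\le f$ if both $u_t-Iu\le f$ and $u_t-Iu\ge-f$.
\end{definition}

The quantity $L^r_\mu[\varphi,u](X)$ is non decreasing in $r$, so only small $r$ matter. The inequality follows from the one in \cite{CS1,CD2}, where $u$ is replaced by $\varphi$ in a ball, by shrinking that ball.

Suppose that $\psi$ is continuous, has the same kind of growth, and is smooth where the equation holds. Directly from the definition,
\begin{align}\label{add}
|u_t-Iu|\le f\quad\Longrightarrow\quad|(u+\psi)_t-I(u+\psi)|\le f+|\psi_t|+\sup_{|\theta|\le\L}|D_\theta\psi|,
\end{align}
and similarly for one sided inequalities. In particular, cutting off $u$ outside $B_2$ changes $f$ in $Q_1$ by at most $C\|u\|_*$.

We will also meet upper semicontinuous functions $g$ with values in $[-\infty,\infty)$. For them, $g_t-\cM^+g\le0$ is only tested at finite local maxima of $g-\varphi$ relative to $\{t\le0\}$. If $g$ is continuous this agrees with Definition \ref{visc}, by the usual device of adding $\e/(t_0-t)$ to the test function. Such a $g$ is called a \emph{subsolution}, and $-g$ a \emph{supersolution}. As usual, these notions are stable under locally uniform limits with a common growth bound.

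\subsection{Previous results}

We need two facts in dimension one. They are proved in \cite[Sections 2 and 5]{RS1}, and are elementary for $\s=2$.

\begin{lemma}\label{oned}
Let $n=1$ and $0<\b<\s\le2$.
\begin{enumerate}
\item[(i)] For $x>0$ we have $D_1x_+^\b=c_\b x^{\b-\s}$. The constant $c_\b$ is continuous in $(\s,\b)$, vanishes for $\b=s$ and is positive for $\b>s$.
\item[(ii)] Let $w\in C(\R)$ vanish for $x\le0$, with $|w|\le C(1+|x|)^\b$. If $D_1w=0$ for $x>0$ in the viscosity sense, then $w$ is a multiple of $x_+^s$.
\end{enumerate}
\end{lemma}

\section{Barriers}\label{barriers}

In this section $\s=2$ is allowed. We first smooth $d$, following \cite{Li}.

\begin{lemma}[Regularized distance]\label{rho}
There is a continuous function $\r$, smooth in $\W$ and equal to $d$ outside $\W$, such that $d/2\le\r\le2d$ and $|\r-d|\le Cd^{1+\k}$ in $\W$. In $\W\cap Q_2$ it satisfies
\begin{align*}
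|\nabla\r-\nabla d|\le Cd^\k,\qquad|D^2\r|\le Cd^{\k-1},\qquad|\r_t|\le Cd^{1+\k-\s}.
\end{align*}
Moreover $\|\r/d\|_{C^\a(\W\cap Q_1)}\le C$. The constant $C$ is universal.
\end{lemma}

\begin{proof}
Let $j$ be a smooth probability density supported in $\{|Y|<1\}$ and even in $y$. Put $\Phi(X,r)=\int d(X-r\circ Y)j(Y)\,dY$. This averaging preserves affine functions of $x$, so \eqref{taylor} gives
\begin{gather*}
|\Phi-d|\le Cr^{1+\k},\qquad|\nabla\Phi-\nabla d|+|\Phi_r|\le Cr^\k,\\
|D^2_{x,r}\Phi|\le Cr^{\k-1},\qquad|\Phi_t|\le Cr^{1+\k-\s}.
\end{gather*}
Let $h(\r)=c\r/(1+\r)$ with $c$ small. For $X\in\W$, the function $\r\mapsto\r-\Phi(X,h(\r))$ equals $-d(X)$ at $0$ and has derivative in $[1/2,3/2]$. Let $\r(X)$ be its zero. The pointwise bounds follow by implicit differentiation.

For the last claim let $E=\r-d$. If $|X-Y|\ge cd(X)$, we use $|E/d|\le Cd^\k\le C|X-Y|^\k$ at both points. Otherwise
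\begin{align*}
|E(X)-E(Y)|&\le C\left(d^\k|X-Y|+d^{1+\k-\s}|X-Y|^\s\right)\le Cd\,|X-Y|^\a,
\end{align*}
and $|E(Y)|\,|d(X)^{-1}-d(Y)^{-1}|\le Cd^{\k-1}|X-Y|\le C|X-Y|^\a$.
\end{proof}

For the rest of the section let $\e=\min\{\a/2,(1-\k)s/4\}$. Then $(1+\k)(s+\e)\le\s-(1-\k)s/2$.

\begin{lemma}[Powers of the distance]\label{powers}
Let $\b\in\{s,s+\e\}$ and $|\theta|\le\L$. In $\W\cap Q_1$,
\begin{align*}
|\p_t\r^\b|+\left|D_\theta\r_+^\b-c_\b|\theta\cdot\nabla\r|^\s\r^{\b-\s}\right|\le C\r^{\b+\a-\s}.
\end{align*}
In particular $|\p_t\r^s|+|D_\theta\r_+^s|\le Cd^{\a-s}$.
\end{lemma}

\begin{proof}
The bound for $\p_t\r^\b$ and the case $\s=2$ follow from Lemma \ref{rho}. Let $\s<2$, fix $X$ and write $\r=\r(X)$. Put
\begin{align*}
m(\t)=\r(x+\t\theta,t),\qquad\ell(\t)=\r+\t\,\theta\cdot\nabla\r(X).
\end{align*}
By Lemma \ref{oned}, $D_1\ell_+^\b(0)=c_\b|\theta\cdot\nabla\r|^\s\r^{\b-\s}$. So we must bound
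\begin{align*}
(2-\s)\int_\R|m_+^\b-\ell_+^\b|\,|\t|^{-1-\s}d\t.
\end{align*}
For $|\t|\le c\r$ we have $|m_+^\b-\ell_+^\b|\le C\r^{\b+\k-2}\t^2$. This region contributes at most $C\r^{\b+\k-\s}$. For $|\t|\ge c\r$, Lemma \ref{rho} and \eqref{taylor} give $|m-\ell|\le C|\t|^{1+\k}$. We split this region into dyadic blocks $T\le|\t|\le2T$.

Suppose first that $\b\le1$. Then
\begin{align*}
|m_+^\b-\ell_+^\b|\le C\min\left\{|m-\ell|\,|\ell|^{\b-1},\,|m-\ell|^\b\right\}.
\end{align*}
The average of $|\ell|^{\b-1}$ over a block is at most $C\r^{\b-1}$. Indeed, $|\ell|\ge\r/2$ on the block unless $\r/4\le|\ell'|T\le2\r$, and in that case we change variables. So a block contributes at most
\begin{align*}
C\min\left\{\r^{\b-1}T^{1+\k-\s},\,T^{(1+\k)\b-\s}\right\}.
\end{align*}
We use the first bound for $T\le\r^{1/(1+\k)}$ and the second for larger $T$. The sum is at most $C\r^{\b-\s}$ times
\begin{align*}
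\r^\k\ \text{ if }\s>1+\k,\qquad\r^\k(1+|\log\r|)\ \text{ if }\s=1+\k,\qquad\r^{\frac{\s\k}{1+\k}}\ \text{ if }\s<1+\k.
\end{align*}
In each case this is at most $C\r^\a$, because $\a$ is admissible.

If $\b>1$, then $|m_+^\b-\ell_+^\b|\le C|m-\ell|\,|\ell|^{\b-1}+C|m-\ell|^\b$ and $|\ell|\le CT$. A block contributes at most $C(T^{\b+\k-\s}+T^{(1+\k)\b-\s})$. Since $\b+\k\le(1+\k)\b<\s$, the sum is at most $C\r^{\b+\k-\s}$.
\end{proof}

\begin{lemma}[Growth and Hopf lemma]\label{growth}
There are universal constants $C,c,d_0>0$ such that the following holds for continuous functions on $\R^n\times[-1,0]$.
\begin{enumerate}
\item[(i)] If $u_t-\cM^+u\le Fd^{\a-s}$ in $\W\cap Q_1$ and $u\le0$ in $Q_1\sm\W$, then $u\le C(F+\|u\|_*)d^s$ in $\W\cap Q_{3/4}$.
\item[(ii)] If $g\ge0$ is a supersolution in $\W\cap Q_1$ and $g\ge m>0$ in $Q_1\cap\{d\ge d_0\}$, then $g\ge c\,m\,d^s$ in $\W\cap Q_{3/4}$.
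\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar\r=\min\{\r_+,1\}$ and $\psi_\pm=\bar\r^{\,s}\pm\frac12\bar\r^{\,s+\e}$. Where $\r$ is small, replacing $\r_+$ by $\bar\r$ changes $D_\theta\r_+^\b$ by a bounded amount. Recall that $\e<\a<s$ and $c_{s+\e}>0$. By Lemma \ref{powers} and \eqref{nondeg}, for small $\r_0$ we have
\begin{align*}
(\p_t-\cM^+)\psi_-\ge c\r^{\e-s},\qquad(\p_t-\cM^-)\psi_+\le-c\r^{\e-s}
\end{align*}
in the strip $\Sigma=Q_1\cap\{0<\r<\r_0\}$. Fix a smooth $\zeta:\R^n\times(-\infty,0]\to[0,1]$ which vanishes in $Q_{3/4}$ and equals $1$ outside $Q_{7/8}$. Decreasing $\r_0$, we may assume that in $\Sigma$
\begin{align*}
c\r^{\e-s}>d^{\a-s}+2|\zeta_t|+2\sup_{|\theta|\le\L}|D_\theta\zeta|.
\end{align*}

(i) After cutting off and normalizing, $|u|\le1$ and $F\le1$. The function $\varphi=2\r_0^{-s}\psi_-+\zeta$ lies above $u$ outside $\Sigma\cap Q_{7/8}$, and $(\p_t-\cM^+)\varphi>d^{\a-s}$ in $\Sigma$. Hence $u-\varphi$ cannot have a positive maximum.

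(ii) Take $d_0=\r_0/2$. The function $\varphi=\frac m2(\psi_+-2\zeta)$ lies below $g$ outside $\Sigma\cap Q_{7/8}$, and $(\p_t-\cM^-)\varphi<0$ in $\Sigma$. Hence $g\ge\varphi$.
\end{proof}

\section{Stability and compactness}\label{stab}

\subsection{Stability}

The next lemma passes to the limit in the difference of a subsolution and a supersolution. Neither the operators nor the functions are required to converge.

\begin{lemma}[Stability of differences]\label{stability}
Let $U\subset\R^n$ be open and $\s_k\to\s\in(0,2]$. Let $I_k$ and $J_k$ be operators of order $\s_k$ with the same index sets, whose measures $\mu^k_{ab}$ and $\nu^k_{ab}$ satisfy
\begin{align*}
\eta_k:=\sup_{a,b}\sup_{X,Y}W(\mu^k_{ab}(X),\nu^k_{ab}(Y))\to0.
\end{align*}
Let $p_k,q_k$ be continuous in $\R^n\times[-T_k,0]$, with $T_k\to\infty$. Assume that:
\begin{enumerate}
\item[(i)] $\p_tp_k-I_kp_k\le o(1)$ and $\p_tq_k-J_kq_k\ge-o(1)$ on each compact subset of $U\times(-\infty,0]$;
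\item[(ii)] there is $\b\in(0,\s)$ such that, for every $T$ and all large $k$,
\begin{align*}
p_k(x,t)-q_k(y,t')\le C_T(1+|x|+|y|)^\b\quad\text{for }t,t'\in[-T,0].
\end{align*}
\end{enumerate}
Then the upper semicontinuous function
\begin{align*}
g(X)=\limsup_{k\to\infty,\ X'\to X,\ Y'\to X}\big(p_k(X')-q_k(Y')\big)
\end{align*}
is a subsolution, of order $\s$, in $U\times(-\infty,0]$.
\end{lemma}

\begin{proof}
Let $g-\varphi$ have a finite local maximum at $X_0$. By a small perturbation of $\varphi$ we may assume that it is strict in a compact cylinder $K$, which is a neighborhood of $X_0$ in $U\times(-\infty,0]$. Let $r<1$ be such that the radius of $K$ exceeds $2\L r$.

Along a subsequence there are $X_k',Y_k'\to X_0$ with $p_k(X'_k)-q_k(Y'_k)\to g(X_0)$. Choose $\e_k\to0$ so slowly that $(\eta_k+|X'_k-Y'_k|_2^2)/\e_k\to0$. Let $(X_k,Y_k)$ maximize
\begin{align}\label{doubling}
p_k(X)-q_k(Y)-\varphi(X)-|X-Y|_2^2/\e_k
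\end{align}
over $K\times K$. Comparison with $(X_k',Y_k')$ shows that $X_k,Y_k\to X_0$ and $p_k(X_k)-q_k(Y_k)\to g(X_0)$.

We test $p_k$ at $X_k$ with $\varphi_k=\varphi+|\cdot-Y_k|_2^2/\e_k$, and $q_k$ at $Y_k$ with $\psi_k=-|X_k-\cdot|_2^2/\e_k$. We use a radius $r_k<r$ such that $r_k^{2-\s_k}/\e_k\to0$. A difference of two inf-sups is at most the supremum of the differences. Hence there are $a,b$, depending on $k$, such that $\mu_k=\mu^k_{ab}(X_k)$ and $\nu_k=\nu^k_{ab}(Y_k)$ satisfy
\begin{align*}
\varphi_t(X_k)\le L^{r_k}_{\mu_k}[\varphi_k,p_k](X_k)-L^{r_k}_{\nu_k}[\psi_k,q_k](Y_k)+o(1).
\end{align*}
We write the right hand side as one integral against an optimal coupling $\pi_k(d\theta,d\theta')$ of $\mu_k$ and $\nu_k$.

For $\t<r_k$ the difference of the two increments is at most $\delta(\varphi,X_k;\t\theta)+4\L^2\t^2/\e_k$. For $r_k<\t<r$, maximality in \eqref{doubling} gives
\begin{align*}
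\delta(p_k,X_k;\t\theta)-\delta(q_k,Y_k;\t\theta')\le\delta(\varphi,X_k;\t\theta)+2\t^2|\theta-\theta'|^2/\e_k.
\end{align*}
The terms containing $\e_k$ contribute at most $C(r_k^{2-\s_k}+\eta_k)/\e_k=o(1)$. Therefore
\begin{align}\label{prelimit}
\varphi_t(X_k)\le(2-\s_k)\iint_0^r\delta(\varphi,X_k;\t\theta)\frac{d\t}{\t^{1+\s_k}}d\mu_k+\int F_k\,d\pi_k+o(1),
\end{align}
where
\begin{align*}
F_k(\theta,\theta')=(2-\s_k)\int_r^\infty\big(\delta(p_k,X_k;\t\theta)-\delta(q_k,Y_k;\t\theta')\big)\frac{d\t}{\t^{1+\s_k}}.
\end{align*}

Along a subsequence, $\pi_k$ converges weakly to a measure on the diagonal, with marginal $\mu\in\cS$. By (ii), the difference of increments in $F_k$ is at most $C(1+\t)^\b$. So the $F_k$ are uniformly bounded above. If $(\theta_k,\theta'_k)\to(\theta,\theta)$, Fatou's lemma gives
\begin{align*}
\limsup_k F_k(\theta_k,\theta_k')\le F(\theta):=(2-\s)\int_r^\infty\delta(g,X_0;\t\theta)\frac{d\t}{\t^{1+\s}},
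\end{align*}
where $F=0$ if $\s=2$. By Skorokhod's representation and Fatou's lemma again, $\limsup\int F_k\,d\pi_k\le\int F\,d\mu$. The inner integral in the first term of \eqref{prelimit}, with its factor $2-\s_k$, converges uniformly in $\theta$. We conclude that $\varphi_t(X_0)\le L^r_\mu[\varphi,g](X_0)$.
\end{proof}

\begin{lemma}[Strong maximum principle]\label{smp}
Let $\s\in(0,2]$ and let $U\subset\R^n$ be open and connected. Let $g\le0$ be upper semicontinuous in $\R^n\times(-\infty,0]$ and a subsolution in $U\times(-\infty,0]$. If $g(x_1,t_1)<0$ with $x_1\in U$ and $t_1<0$, then $g<0$ in $U\times(t_1,0]$.
\end{lemma}

\begin{proof}
For $\s=2$ this is the strong maximum principle for Pucci's parabolic equation \cite{DL}, applied to $\max\{g,-1\}$.

Let $\s<2$. Consider an open ball $B$ and a point $x_0\in\p B$ with normal $e$. For small $\t_0$ there is a compact subset of $B$ which contains one of the points $x_0\pm\t\theta$ whenever $\t\in[\t_0,2\t_0]$, $|\theta|\le\L$ and $|e\cdot\theta|\ge c_0$. Thus, by \eqref{nondeg}, every lower semicontinuous $h\ge0$ with $h>0$ in $B$ and $h(x_0)=0$ satisfies
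\begin{align}\label{ball}
\inf_{\mu\in\cS}L^r_\mu[0,h](x_0)>0\quad\text{for small }r.
\end{align}

Let $\chi(x)=(1-|x-x_1|^2/R^2)_+^3$, with $R$ and $m>0$ so small that $\bar B_R(x_1)\subset U$ and $g(\cdot,t_1)\le-m\chi$. The function $\cM^-\chi$ is continuous, and it is positive on $\p B_R(x_1)$ by \eqref{ball}. Hence $\cM^-\chi\ge-N\chi$ in $B_R(x_1)$ for some $N$. For $\e>0$, the function
\begin{align*}
\varphi=-me^{-N(t-t_1)}\chi+\e(t-t_1)
\end{align*}
satisfies $\varphi_t-\cM^+\varphi>0$ in that ball. So $g-\varphi$ has no positive maximum in $\R^n\times[t_1,0]$. Letting $\e\to0$ gives $g(x_1,t)<0$ for $t_1\le t\le0$.

Suppose that $g(\cdot,t)$ has a zero in $U$ at one of these times. Then some ball in the open set $\{g(\cdot,t)<0\}$ has a zero $x_0\in U$ on its boundary. Testing with $\varphi=0$ at $(x_0,t)$ contradicts \eqref{ball} for $h=-g(\cdot,t)$.
\end{proof}

\subsection{Compactness}

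The two lemmas give the interior estimate which makes the blow up in Section \ref{bdry} converge.

\begin{theorem}[Interior estimate]\label{interior}
Let $0<\g<\min\{1,\s\}$. There are $\eta,C>0$, universal apart from their dependence on $\g$, such that if $\osc I\le\eta$ and $|u_t-Iu|\le F$ in $Q_1$, then
\begin{align*}
[u]_{C^\g(Q_{1/2})}\le C(F+\|u\|_*).
\end{align*}
\end{theorem}

\begin{proof}
We may assume that $|u|\le1$ and $F\le1$. Let $\w(X)=|x|^\g+|t|^{\g/\s}$, and let $\zeta$ be as in the proof of Lemma \ref{growth}. If the theorem fails, there are solutions $u_k$, with $\osc I_k\to0$, such that
\begin{align*}
u_k(X)-u_k(Y)-k\,\w_k(X-Y)-2\zeta(X)
\end{align*}
has a positive maximum over $X,Y\in\R^n\times[-1,0]$. Let it be attained at $(X_k,Y_k)$. Then $X_k\in Q_{7/8}$ and $r_k^\g:=\w_k(X_k-Y_k)\in(0,2/k]$. Write $X_k-Y_k=r_k\circ H_k$. We may assume that $H_k\to H$, with $\w(H)=1$. For $t\le0$ define
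\begin{align*}
p_k(X)=\frac{u_k(X_k+r_k\circ X)-u_k(X_k)}{kr_k^\g},\qquad q_k(X)=\frac{u_k(Y_k+r_k\circ X)-u_k(Y_k)}{kr_k^\g}.
\end{align*}
These functions solve rescaled equations with errors $r_k^{\s_k-\g}/k\to0$. By maximality,
\begin{align}\label{twopoint}
p_k(X)-q_k(Y)\le\w_k(H_k+X-Y)-1+\frac Ck\,\w_k(X).
\end{align}
So Lemma \ref{stability} applies with $U=\R^n$. Its function $g$ satisfies $g\le0$ and $g(0)=0$. By Lemma \ref{smp}, $g=0$ for $t<0$. The same is true along every subsequence.

Choose two points $X^1,X^2$ with negative times and $X^1-X^2=\frac12H$. Passing to a subsequence twice, we find $X^i_k,Y^i_k\to X^i$ such that $p_k(X^i_k)-q_k(Y^i_k)\to0$ for both $i=1,2$. Now add \eqref{twopoint} for the pairs $(X^1_k,Y^2_k)$ and $(X^2_k,Y^1_k)$. In the limit,
\begin{align*}
0\le\w(\tfrac32H)+\w(\tfrac12H)-2\w(H).
\end{align*}
This is impossible, since $\lambda\mapsto\w(\lambda H)$ is strictly concave for $\lambda>0$.
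\end{proof}

\section{A Liouville theorem}\label{liou}

We call $H=(h,-\t)$ a \emph{tangential shift} if $h_n=0$ and $\t\ge0$.

\begin{theorem}[Liouville theorem in a half space]\label{liouville}
Let $\s\in(0,2]$ and $0<\a<\min\{\g,s\}$. Let $v$ be a continuous function in $\Pi=\{x_n>0,\ t\le0\}$, and let $w=x_n^sv$, extended by zero for $x_n\le0$. Assume that for $X,Y\in\Pi$:
\begin{enumerate}
\item[(i)] $|v(X)-v(Y)|\le C(1+|X-Y|^\a)$;
\item[(ii)] $|v(X)-v(Y)|\le C(1+x_n^\a)\left(|X-Y|/x_n\right)^\g$ if $Y\in Q_{cx_n}(X)$.
\end{enumerate}
Assume also that $\pm w$ and $\pm(w(\cdot+H)-w)$ are subsolutions in $\Pi$, for every tangential shift $H$. Then $v$ is constant.
\end{theorem}

\begin{proof}
Fix $H$ and let $M=\sup_\Pi(v(\cdot+H)-v)$, which is finite by (i). Suppose that $M>0$ and take a maximizing sequence. Its heights $\lambda_j$ above $\{x_n=0\}$ are bounded, by (ii) and because $\g>\a$. We may assume that $\lambda_j\to\lambda\ge0$. Translating in $x'$ and $t$, we obtain functions $v_j$ with the same properties as $v$, such that
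\begin{align*}
g_j=(x_n)_+^s\big(M-v_j(\cdot+H)+v_j\big)
\end{align*}
satisfies
\begin{align}\label{small}
0\le g_j\le C(x_n)_+^s,\qquad\lambda_j^{-s}g_j(\lambda_je_n,0)\to0.
\end{align}
Every $D_\theta$ annihilates $(x_n)_+^s$ in $\Pi$, so $g_j$ is a supersolution there. By (ii) and \eqref{small}, a subsequence converges locally uniformly to a supersolution $g\ge0$.

We claim that $g=0$. If not, Lemma \ref{smp} gives $R>0$ such that $g>0$ in $\Pi\cap\{t\ge-R^\s\}$. If $\lambda>0$, this contradicts \eqref{small}. If $\lambda=0$, we apply Lemma \ref{growth}(ii) to $g_j$ in $Q_R$. It gives $g_j\ge cx_n^s$ in $\Pi\cap Q_{R/2}$, with $c>0$ independent of large $j$. This again contradicts \eqref{small}.

Thus $v_j(X+H)-v_j(X)\to M$ for every $X\in\Pi$. We sum over the points $X=(e_n,0)+iH$, $0\le i<N$, and use (i):
\begin{align*}
NM\le C(1+|NH|^\a)\le C_H\big(N^\a+N^{\a/\s}\big).
\end{align*}
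This is false for large $N$. Hence $M\le0$. The same argument applies to $-v$, so $w$ depends only on $x_n$.

On functions of $x_n$, the operator $L_\mu$ is $\int|\theta_n|^\s d\mu$ times the one dimensional operator $D_1$. This factor is bounded above and below. Testing with functions of $x_n$ shows that $D_1w=0$ for $x_n>0$ in the viscosity sense. Since $|w|\le C(1+x_n)^{s+\a}$ for $x_n>0$, Lemma \ref{oned}(ii) finishes the proof.
\end{proof}

\section{Boundary estimates}\label{bdry}

\begin{theorem}[Boundary regularity]\label{main}
Let $\s=2s\in(0,2)$ and $\k\in(0,1)$. Let $\W=\{d>0\}$ satisfy \eqref{domain} and let $\a$ be admissible. There are universal constants $\eta,C>0$ with the following property. Let $I$ be an operator with $\osc I\le\eta$, and let $u$ be a bounded continuous function in $\R^n\times[-1,0]$ such that
\begin{alignat*}{2}
|u_t-Iu|&\le Fd^{\a-s}&&\quad\text{in }\W\cap Q_1,\\
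u&=0&&\quad\text{in }Q_1\sm\W.
\end{alignat*}
Then
\begin{align*}
\|u/d^s\|_{C^\a(\W\cap Q_{1/2})}\le C\left(F+\|u\|_{L^\infty(\R^n\times[-1,0])}\right).
\end{align*}
\end{theorem}

\begin{proof}
We normalize $F+\|u\|_\infty\le1$ and fix $\g=(\a+\min\{1,\s\})/2$. By Lemma \ref{rho} it is enough to estimate $v=u/\r^s$. Lemma \ref{growth}(i), applied to $\pm u$, gives $|v|\le C_1$ in $E=\W\cap Q_{3/4}$. By \eqref{add} and Lemma \ref{powers}, for every real number $\lambda$,
\begin{align}\label{subtract}
\left|\p_t(u-\lambda\r_+^s)-I(u-\lambda\r_+^s)\right|\le C(1+|\lambda|)\,d^{\a-s}\quad\text{in }\W\cap Q_1.
\end{align}

Suppose that the theorem is false. Then there is a sequence of orders, domains, operators and solutions with $\osc I\to0$ and $[v]_{C^\a(\W\cap Q_{1/2})}>k$. We omit the index $k$ from these objects.

\medskip
\emph{Step 1: choice of the scale.} Let $\xi\ge0$ vanish in $Q_{1/2}$, be equal to $2C_1$ outside $Q_{5/8}$, and satisfy $[\xi]_{C^\a}\le C$. The number
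\begin{align*}
S=\sup_{X,Y\in E}\big(|v(X)-v(Y)|-k|X-Y|^\a-\xi(X)\big)
\end{align*}
is positive and finite. Choose $X_k,Y_k$ where the expression exceeds $S/2$, and put
\begin{align*}
m=|v(X_k)-v(Y_k)|\le2C_1,\qquad r=(m/k)^{1/\a}\to0.
\end{align*}
Then $S\le2m$, $\xi(X_k)<m$, $X_k\in Q_{5/8}$ and $|X_k-Y_k|\le r$.

Call a point $X\in\W\cap Q_{11/16}$ \emph{good} if $\xi(X)\le2m$. Since $r^\a=m/k$, for each fixed $R$ and large $k$ all points of $\W\cap\{t\le0\}$ with $|X-X_k|\le Rr$ are good. By the definition of $S$,
\begin{align}\label{large}
|v(X)-v(Y)|\le m\left(4+\Big(\frac{|X-Y|}r\Big)^\a\right)\quad\text{for $X$ good and }Y\in E.
\end{align}
For good $X$ let $u^X=u-v(X)\r_+^s$. For all $Y\in\R^n\times[-1,0]$,
\begin{align}\label{tail}
|u^X(Y)|\le Cm\,\big(d(X)+|X-Y|\big)^s\left(1+\Big(\frac{|X-Y|}r\Big)^\a\right).
\end{align}
For $Y\in Q_{3/4}$ this follows from \eqref{large}. For the remaining $Y$ we have $|X-Y|\ge c$, so $|u^X(Y)|\le C|X-Y|^{s+\a}$, and we use $m/r^\a=k\ge1$.

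\medskip
\emph{Step 2: interior control.} Let $X$ be good and $R=cd(X)$, with $c$ so small that $Q_R(X)\subset E$ and $d$ is comparable to $d(X)$ in that cylinder. We apply Theorem \ref{interior} to $u^X(X+R\circ\cdot)$. By \eqref{tail}, its norm $\|\cdot\|_*$ is at most $CmR^s(1+(R/r)^\a)$. By \eqref{subtract}, its right hand side is at most $CR^{s+\a}$, which obeys the same bound. Since $u^X(X)=0$ and $u^X(Y)=(v(Y)-v(X))\r^s(Y)$, we obtain
\begin{align}\label{local}
|v(X)-v(Y)|\le Cm\left(1+\Big(\frac{d(X)}r\Big)^\a\right)\left(\frac{|X-Y|}{d(X)}\right)^\g\quad\text{for }Y\in Q_{R/2}(X).
\end{align}

Let $\bar X_k$ be the one among $X_k,Y_k$ with the later time. Suppose that $d(\bar X_k)/r\to\infty$ along a subsequence. Then \eqref{local} applies to this pair of points and gives $m\le Cm\,(r/d(\bar X_k))^{\g-\a}$, which is absurd. Hence $d(\bar X_k)\le Cr$. Let $Z_k=\bar X_k-(d(\bar X_k)e_n,0)\in\p\W$.

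\medskip
\emph{Step 3: the blow up.} For $t\le0$ define
\begin{align*}
w_k(X)=\frac{u^{\bar X_k}(Z_k+r\circ X)}{mr^s},\qquad\r_k(X)=\frac{\r(Z_k+r\circ X)}r.
\end{align*}
Along a subsequence $\r_k\to\nu\cdot x$ locally uniformly, with $1\le|\nu|\le1+A$. In $\{\r_k>0\}$ put
\begin{align*}
v_k(X)=\frac{w_k(X)}{\r_k^s(X)}=\frac{v(Z_k+r\circ X)-v(\bar X_k)}m.
\end{align*}
The images of $X_k$ and $Y_k$ stay in a fixed cylinder $Q_{R_0/2}$. At one of them $v_k=0$, and at the other $|v_k|=1$.

By \eqref{large} the $v_k$ are locally bounded up to the boundary. By \eqref{local} they are locally equicontinuous in $\{\nu\cdot x>0\}$. So a subsequence of $w_k$ converges locally uniformly in $\R^n\times(-\infty,0]$ to a function $w=(\nu\cdot x)_+^sv_\infty$. Up to a rotation, $v_\infty$ satisfies (i) and (ii) of Theorem \ref{liouville}. From \eqref{tail} and \eqref{subtract},
\begin{align}\label{scaled}
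|w_k(X)|\le C(1+|X|)^{s+\a},\qquad|\p_tw_k-I_kw_k|\le\frac Ck\,\r_k^{\a-s},
\end{align}
where $I_k$ is the rescaled operator and the equation holds in the image of $\W\cap Q_1$.

Let $H$ be a shift tangential to the limit half space. We apply Lemma \ref{stability} to the pairs $(w_k,0)$ and $(w_k(\cdot+H),w_k)$, each in both orders. It shows that $\pm w$ and $\pm(w(\cdot+H)-w)$ are subsolutions in $\{\nu\cdot x>0\}$. By Theorem \ref{liouville}, $v_\infty$ is a constant $\lambda$.

\medskip
\emph{Step 4: convergence up to the boundary.} The functions $\tilde w_k=w_k-\lambda(\r_k)_+^s$ tend to zero locally uniformly. They are rescalings of $u-(v(\bar X_k)+\lambda m)\r_+^s$, so they also satisfy \eqref{scaled} on bounded time intervals. Since $\b_0>s+\a$, it follows that $\|\tilde w_k(R_0\circ\cdot)\|_*\to0$. Lemma \ref{growth}(i), applied to $\pm\tilde w_k(R_0\circ\cdot)$, gives
\begin{align*}
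\sup_{Q_{R_0/2}\cap\{\r_k>0\}}|v_k-\lambda|\to0.
\end{align*}
But $v_k$ takes two values at distance $1$ in this set. This contradiction proves the theorem.
\end{proof}

\subsection{Optimality of the exponent}

One linear elliptic equation shows that every restriction on $\a$ is needed. We work in the plane; dummy variables give examples for all $n\ge2$.

\begin{theorem}[Optimality]\label{sharp}
Let $\s\in(0,2)$ and $\k\in(0,1)$. Put $L=\frac12(D_{e_1}+D_{e_2})$, $d=x_2-|x_1|^{1+\k}$ and $\W=\{d>0\}$. There is a bounded continuous function $u$, with $Lu$ constant in $\W\cap B_1$ and $u=0$ in $B_1\sm\W$, such that $u/d^s\notin C^{\a'}(\W\cap B_{1/2})$ for every $\a'>0$ which is not admissible.
\end{theorem}

\begin{proof}
Let $G$ be a bounded $C^{1,\k}$ domain which agrees with $\W$ in $B_2$. Let $u\ge0$ be the weak solution of $Lu=-1$ in $G$, with $u=0$ outside $G$. It is continuous in $\R^2$ (see \cite{G}), and mollification shows that it is a viscosity solution. It is positive in $G$, as one sees by testing with $\varphi=0$. By Theorem \ref{main} and Lemma \ref{growth}(ii), $u/d^s$ has a positive limit at the origin. We normalize $u$ so that this limit is $1$.

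Suppose that $u/d^s\in C^{\a'}$ with $\a'$ not admissible. We may assume that $\a'<s$. Then $z=u-d_+^s$ satisfies $|z|\le C|x|^{s+\a'}$ in $\R^2$. Let $r$ be small, $x^r=(r,r)$ and $x\in B_{r/2}(x^r)$. Then $r/4\le d(x)\le2r$ and $D_{e_2}d_+^s(x)=0$.

The function $y\mapsto(x_2-|y|^{1+\k})_+^s$ is concave where it is positive, and it is non increasing in $|y|$. The first property gives $\delta(d_+^s,x;\t e_1)\le0$ for $\t\le3r$, and the second gives it for $\t\ge3r$. If $3r\le\t\le(r/4)^{1/(1+\k)}$, then moreover
\begin{align*}
\delta(d_+^s,x;\t e_1)\le(d(x)-\t^{1+\k})^s-d(x)^s\le-cr^{s-1}\t^{1+\k}.
\end{align*}
Hence in $B_{r/2}(x^r)$,
\begin{align*}
Lz\ge c\,r^{s-1}J(r)-C,\qquad J(r)=\int_{3r}^{(r/4)^{1/(1+\k)}}\t^{\k-\s}d\t.
\end{align*}

For a large $N$ independent of $r$, the maximum of $z-Nr^{s+\a'-2}|x-x^r|^2$ over $\bar B_{r/2}(x^r)$ is attained in $B_{r/4}(x^r)$. Testing there with radius $r/(4\L)$, and using the growth of $z$, we get $cr^{s-1}J(r)-C\le Cr^{\a'-s}$. So $r^{\s-1}J(r)\le Cr^{\a'}$. But $r^{\s-1}J(r)$ is comparable to
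\begin{align*}
r^\k\ \text{ if }\s>1+\k,\qquad r^\k|\log r|\ \text{ if }\s=1+\k,\qquad r^{\frac{\s\k}{1+\k}}\ \text{ if }\s<1+\k.
\end{align*}
Thus $\a'$ is admissible, a contradiction.
\end{proof}

\subsection{Applications}

Continuous coefficients have small oscillation at small scales, so no smallness assumption is needed for them.

\begin{corollary}[Continuous coefficients]\label{cont}
Let $\W$ satisfy \eqref{domain} and let $\a$ be admissible. Assume that the maps $X\mapsto\mu_{ab}(X)\in\cS$ have a common modulus of continuity for $W$, and that $|f_{ab}|\le F$. Let $u$ be a bounded continuous solution of
\begin{align*}
u_t=\inf_a\sup_b\big(L_{\mu_{ab}(X)}u+f_{ab}(X)\big)\ \text{ in }\W\cap Q_1,\qquad u=0\ \text{ in }Q_1\sm\W.
\end{align*}
Then
\begin{align*}
\|u\|_{C^s(Q_{1/2})}+\|u/d^s\|_{C^\a(\W\cap Q_{1/2})}\le C(F+\|u\|_\infty),
\end{align*}
where $C$ depends only on $n,\s,\L,A,\k,\a$ and the modulus of continuity.
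\end{corollary}

\begin{proof}
We have $|u_t-Iu|\le F\le CFd^{\a-s}$. The estimate for $u/d^s$ follows from Theorems \ref{main} and \ref{interior}, applied in cylinders of a fixed small radius.

For the $C^s$ estimate normalize $F+\|u\|_\infty\le1$. Lemma \ref{growth}(i) gives $|u(Y)|\le C(d_+(X)+|X-Y|)^s$ for $X\in Q_{1/2}$ and all $Y$. This bounds $|u(X)-u(Y)|$ when $|X-Y|\ge cd_+(X)$. For closer points, let $X$ be the later one and apply Theorem \ref{interior}, with $\g=s$, in $Q_{2cd(X)}(X)$.
\end{proof}

For a fixed $C^{1,1}$ domain we may let $\k\to1$, and we obtain every $\a<s$. This is the range proved in \cite{RS2,FR} for linear translation invariant equations. If $\s>1$ and the boundary is $C^{1,1}$ in space and Lipschitz in time, we obtain every $\a<\s-1$. Functions independent of $t$ give the corresponding elliptic results.

Corollary \ref{cont} covers the games mentioned in the introduction. Suppose that $Z$ has generator $L_{\mu_0}$, with $\mu_0\in\cS$, and that $dX=A_{ab}(X,t)\,dZ$. Then $\mu_{ab}(X)$ is the image of $\mu_0$ under $A_{ab}(X)$, and
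\begin{align*}
W(\mu_{ab}(X),\mu_{ab}(Y))\le\L\,\|A_{ab}(X)-A_{ab}(Y)\|.
\end{align*}
So it is enough that the matrices $A_{ab}$ be equicontinuous and uniformly bounded, with uniformly bounded inverses.

Finally, although the interior Harnack inequality fails in this class, quotients of solutions are regular up to the boundary.

\begin{corollary}[Quotients of solutions]
Let $u_1,u_2$ satisfy the hypotheses of Theorem \ref{main}, possibly for different operators, with $F+\|u_i\|_\infty\le1$. Assume that $u_2\ge0$ is a supersolution in $\W\cap Q_1$ and that $u_2\ge m>0$ in $Q_1\cap\{d\ge d_0\}$. Then
\begin{align*}
\|u_1/u_2\|_{C^\a(\W\cap Q_{1/2})}\le Cm^{-2},
\end{align*}
with $C$ universal.
\end{corollary}

\begin{proof}
Both functions $u_i/d^s$ are bounded in $C^\a$ by Theorem \ref{main}, and $u_2/d^s\ge cm$ by Lemma \ref{growth}(ii).
\end{proof}

\end{document}
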